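\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\WMMS}{\mathsf{WMMS}}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\add}{\alpha_{\mathrm{add}}}

\title{Fair Allocation to Asymmetric Agents:\\ Subadditive Valuations and Tight Bounds for Given Entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the weighted maximin share ($\WMMS$) of $n$ agents with unequal entitlements to indivisible goods. Farhadi et al.\ proved that $1/n$ is the best fraction of this share that can be guaranteed to additive agents, and Chen et al.\ extended the guarantee to XOS agents. We prove it for all subadditive agents, with a polynomial-time algorithm.

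The bound $1/n$ describes only the worst entitlements. Our main result determines the best guarantee for \emph{every} entitlement vector, up to an absolute constant factor, for additive, submodular and XOS agents. For subadditive agents we determine it up to a factor $O(\log^* n)$. Finally, for additive agents whose entitlements differ by a factor of at most $\rho$, we show that the best guarantee is $(1-o(1))\min_{0<K\le n}(1/K+K/\rho)$ as $\rho\to\infty$, uniformly in $n$. For $n\ge\sqrt\rho$ this is $(2-o(1))/\sqrt\rho$.
\end{abstract}

\section{Introduction}
This paper asks how fairly indivisible goods can be divided among agents with given, possibly unequal, claims. For a divisible cake and equal claims, each of $n$ agents can receive a $1/n$ fraction of her total value~\cite{St}, for instance by a moving knife~\cite{DS}. For indivisible goods, Budish~\cite{Bu} proposed the maximin share ($\MMS$): the value an agent secures by forming $n$ bundles and taking the worst. Procaccia and Wang~\cite{PW} showed that this share is not always attainable for additive agents, while $2/3$ of it is. The best possible fraction is now known to lie between $7/9$~\cite{HZ} and $20/21$~\cite{EG}. Li and Sun~\cite{LS} obtained $5/16$ for XOS agents and $\Omega(1/\log^*n)$ for subadditive agents.

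Farhadi et al.~\cite{Fa} introduced the weighted maximin share for unequal entitlements. Their main theorem says that additive agents can always be given $1/n$ of their shares, and that no larger fraction is possible in general. Chen, Li, Luo and Zhang~\cite{CLLZ} extended the guarantee to XOS valuations, by a procedure that takes the agents' optimal partitions as input. To our knowledge this is the strongest earlier general guarantee for goods. Other authors obtained constant guarantees for a different share~\cite{BEF}. For chores, Seddighin and Seddighin~\cite{SS} gave bounds that depend on the entitlements.

Two questions are left open by this work. The first is whether $1/n$ holds for all subadditive valuations. In Section~\ref{sec:knife} we show that it does. Our algorithm uses only value queries and runs in polynomial time.

The second question is what can be guaranteed for the entitlements at hand. Equal entitlements allow additive agents a constant, whereas the hard instance of~\cite{Fa} uses entitlements whose ratio tends to infinity. Let $\alpha_\V(e)$ be the best guarantee for the entitlement vector $e$ and the valuation class $\V$. We define two explicit quantities $\theta(e)$ and $\gamma(e)$, and prove in Sections~\ref{sec:theta} and~\ref{sec:add} that, for every $e$,
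\begin{align*}
\gamma(e)/84&\le\alpha_\V(e)\le2\gamma(e)&&\text{for additive valuations,}\\
\theta(e)/10&\le\alpha_\V(e)\le2\theta(e)&&\text{for submodular and for XOS valuations,}\\
\theta(e)/(24(1+\log_2^*n))&\le\alpha_\V(e)\le2\theta(e)&&\text{for subadditive valuations.}
\end{align*}
The last two lower bounds combine a reduction to equal entitlements with the results of~\cite{LS}. These bounds separate classes that have the same worst case $1/n$. If entitlements differ by a factor of at most $\rho$ and $n$ is unrestricted, the best guarantee has order $1/\sqrt\rho$ for additive agents, but order $1/\rho$ for submodular agents. In Section~\ref{sec:rho} we find the leading constant for additive agents, jointly in $n$ and $\rho$.

\subsection{Our Model}
There are agents $1,\dots,n$, with $n\ge2$, and a set $\M$ of $m$ goods. Each valuation $v_i$ is monotone, with $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(A\cup B)\le v_i(A)+v_i(B)$, \emph{XOS} if it is a maximum of nonnegative additive functions, and \emph{submodular} if marginal values are nonincreasing. Additive valuations are submodular, submodular ones are XOS, and XOS ones are subadditive.

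The entitlements are $e_1\ge\dots\ge e_n>0$. Only their ratios matter, so we do not fix their sum. We write $e[p,q]=e_p+\dots+e_q$ and $e(R)=\sum_{i\in R}e_i$. Following~\cite{Fa},
\[
\WMMS_i=\max_{(B_1,\dots,B_n)}\ \min_j\ v_i(B_j)\,\frac{e_i}{e_j},
\]
where the maximum is over partitions of $\M$. We call the bundles of an optimal partition the \emph{witness bundles} of agent $i$. An allocation is $\alpha$-$\WMMS$ if each agent $i$ receives value at least $\alpha\WMMS_i$. We let $\alpha_\V(e)$ be the supremum of the $\alpha\in[0,1]$ for which every instance with entitlements $e$ and valuations in $\V$ has such an allocation. For additive valuations we write $\add(e)$.

The first quantity compares each entitlement with the average of those from it onwards:
\[
\theta(e)=\min_{1\le p\le n}\frac{e[p,n]}{(n-p+1)e_p}.
\]
For the second, let $S(d)$ be the sum of the $d$ smallest entitlements. We interpolate linearly for real $d\in[0,n]$ and set $S(d)=\infty$ for $d>n$. The function $S$ is nondecreasing and convex, with $S(0)=0$, so
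\begin{equation}\label{eq:convex}
S(\lambda d)\ge\lambda S(d)\qquad(\lambda\ge1).
\end{equation}
For $x>0$ put
\[
W_p(x)=\sum_{j\ge p:\ e_j>x}e_j,\qquad D_p(x)=\frac{W_p(x)}{x}.
\]
Thus $D_p(x)$ bounds the number of cuts needed to break $e_p,\dots,e_n$ into pieces of size at most $x$. Call $\gamma\in(0,1)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
S\bigl(D_p(\gamma e_q)\bigr)\ge\gamma\,e[p,q]\qquad\text{for all }p\le q,
\end{equation}
and let $\gamma(e)$ be the supremum of the admissible numbers.

Let $\rho=e_1/e_n$. Clearly $\theta(e)\ge\max\{1/n,1/\rho\}$. Since $D_p(\gamma e_q)\ge e[p,q]/(\gamma e_q)\ge1/\gamma$ and $S(d)\ge de_n$, we also have $\gamma(e)\ge\max\{1/n,1/\sqrt\rho\}$.

\begin{example}
Let $e=(\rho,1,\dots,1)$ with $\rho>1$ and $n\ge\sqrt\rho+1$. Then $\theta(e)=(\rho+n-1)/(n\rho)$, which tends to $1/\rho$ as $n$ grows. If $1/\sqrt\rho<\gamma<1$, then $S(D_1(\gamma\rho))=1/\gamma<\gamma\rho$, so \eqref{eq:adm} fails for $p=q=1$. Hence $\gamma(e)=1/\sqrt\rho$.
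\end{example}

When constructing allocations in Sections~\ref{sec:theta}--\ref{sec:rho}, we assume that $\WMMS_i=e_i$ for all $i$, so that the witness bundles of agent $i$ satisfy $v_i(B_j)\ge e_j$. This loses no generality. If $m<n$, all shares are zero. Otherwise we give any agent with share zero the valuation $A\mapsto|A|$, and then rescale all valuations.

\section{A Tight $1/n$ Bound for Subadditive Agents}\label{sec:knife}
No guarantee above $1/n$ holds for all entitlements, even for additive agents~\cite{Fa}. As in~\cite{Fa,CLLZ}, we start from the fact that agent $i$ has $i$ disjoint bundles that are each worth at least $\WMMS_i$. She can therefore afford to lose any $i-1$ goods. Algorithm~\ref{alg:knife} is a moving knife whose tie-breaking rule ensures that at most $i-1$ goods at the cuts count against her. Lowering thresholds after a failed run is a standard device, also used in~\cite{CLLZ}.

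\begin{algorithm}[ht]
\caption{$1/n$-$\WMMS$ allocation for subadditive agents}\label{alg:knife}
\begin{enumerate}
\item Place the goods on a line in any order. Let $Z_i$ be the set of values of agent $i$ for intervals, including the empty interval. Set $z_i=v_i(\M)$.
\item Start with all goods free and all agents waiting. A waiting agent $i$ \emph{accepts} a set if she values it at least $z_i$. While some prefix of the free goods, possibly empty, is accepted by a waiting agent, give the shortest such prefix to the waiting agent of smallest index who accepts it.
\item If some agent $i$ is still waiting, lower $z_i$ to the next smaller element of $Z_i$ and return to step 2. Otherwise add the free goods to the last bundle and stop.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:knife}
For subadditive valuations and arbitrary entitlements, Algorithm~\ref{alg:knife} returns a $1/n$-$\WMMS$ allocation in which every bundle is an interval. It takes polynomial time and $O(nm^2)$ value queries.
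\end{theorem}
\begin{proof}
We show that $z_i\ge\WMMS_i/n$ throughout. This holds initially. Suppose agent $i$ is left waiting. Then $z_i>0$, so $Z_i$ has a largest element $z'<z_i$. Every interval she rejects is worth at most $z'$ to her.

She rejects the goods that remain free. She rejects every bundle given to an agent $j>i$, by the tie-breaking rule. She also rejects every nonempty bundle given to an agent $j<i$ once its last good is removed, because that bundle was a shortest accepted prefix. Hence, apart from at most $i-1$ goods, $\M$ is covered by at most $n$ intervals that are each worth at most $z'$ to her.

One of her witness bundles $B_1,\dots,B_i$ avoids the exceptional goods. This bundle is worth at least $\WMMS_i$, so subadditivity gives $\WMMS_i\le nz'$. The invariant is therefore preserved. Each threshold is lowered $O(m^2)$ times, and only intervals are queried. When the algorithm stops, every agent $i$ has value at least $z_i$.
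\end{proof}

\section{Submodular, XOS and Subadditive Agents with Given Entitlements}\label{sec:theta}
We begin with a hard instance. Like those in later sections, it builds on the example of~\cite{Fa}, in which each agent with a small entitlement must be given one of $n$ particular goods.

\begin{theorem}\label{thm:thetaup}
For every $e$, no guarantee above $2\theta(e)$ is possible for submodular valuations.
\end{theorem}
\begin{proof}
Let $p$ attain $\theta(e)$, and put $x=e[p,n]/(n-p+1)=\theta(e)e_p$. There are $p-1$ heavy goods, $n-p+1$ medium goods and $n$ light goods. Agents $1,\dots,p$ share the following submodular valuation. The $j$th heavy good contributes $e_j$, each medium good contributes $x$, and the light goods contribute $x$ in total if at least one is present. The other agents count the heavy and medium goods they receive, so their shares are positive.

For $j<p$, let $B_j$ be the $j$th heavy good. For $j\ge p$, let $B_j$ consist of $\lfloor e_j/x\rfloor$ medium goods and one light good. There are enough medium goods for this, so $\WMMS_i\ge e_i$ for $i\le p$.

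Consider an allocation with a positive guarantee. Let $H$ be the set of agents among $1,\dots,p$ who have no heavy good; it is nonempty. Every agent outside $H$ holds a heavy or medium good, so $H$ holds at most $|H|$ medium goods. Some $i\in H$ therefore has value at most $2x\le2\theta(e)e_i$.
\end{proof}

Our allocations first serve agents who are content with a single good. This is a standard reduction for $\MMS$ (see~\cite{LS}), to which we add priority by entitlement. Given thresholds $z_i>0$, say that agent $i$ \emph{likes} good $g$ if $v_i(\{g\})\ge z_i$.

\begin{lemma}\label{lem:match}
Let $Q$ be a set of agents and $G$ a set of goods. We can give one liked good of $G$ to each agent of $Q$ outside some set $R\subseteq Q$, so that every good of $G$ liked by an agent $i\in R$ has gone to an agent of smaller index.
\end{lemma}
\begin{proof}
While some free good of $G$ is liked by an unserved agent of $Q$, give it to the one of smallest index who likes it.
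\end{proof}

Whenever we use this lemma, we put $r_i=|R\cap\{1,\dots,i\}|$ and $p_i=i-r_i+1$ for $i\in R$. Note that $n-p_i+1\ge|R|$.

\begin{theorem}\label{thm:thetalow}
Let $\V$ be the submodular, XOS or subadditive class, and let $\mu\le1$. Suppose that a $\mu$-$\MMS$ allocation exists whenever at most $n$ agents have equal entitlements and valuations in $\V$. Then $\alpha_\V(e)\ge\mu\,\theta(e)/3$ for every $e$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:match} to all agents and goods, with $z_i=\theta(e)e_i/3$. Let $r=|R|$. Fix $i\in R$ and write $z=z_i$, $p=p_i$ and $s=n-p+1\ge r$.

Exactly $p-1$ goods went to agents of smaller index, and these include every good she likes. Choose $s$ of her witness bundles that avoid these goods. Their values sum to at least $e[p,n]\ge\theta(e)se_p\ge3sz$. The other $s-r$ allocated goods are each worth less than $z$ to her. After deleting them, the values of the chosen bundles sum to at least $(2s+r)z$.

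From each of these bundles, repeatedly remove a minimal subset of value at least $z$. Each such subset is worth less than $2z$, and the final remainder is worth less than $z$. By subadditivity, a bundle of value $V$ yields more than $(V-z)/(2z)$ subsets. In total we obtain at least $(s+r)/2\ge r$ disjoint sets of free goods, each worth at least $z$.

Thus, in the instance consisting of the agents $R$ and the free goods, each $i\in R$ has maximin share at least $z_i$. A $\mu$-$\MMS$ allocation of that instance completes the proof.
\end{proof}

Li and Sun~\cite{LS} prove that a $5/16$-$\MMS$ allocation always exists for XOS agents, and that a $1/(8(1+\log_2^*n))$-$\MMS$ allocation always exists for $n$ subadditive agents. This gives the following.

\begin{corollary}
For every $e$, we have $\theta(e)/10\le\alpha_\V(e)\le2\theta(e)$ for the submodular and XOS classes, and $\theta(e)/(24(1+\log_2^*n))\le\alpha_\V(e)\le2\theta(e)$ for the subadditive class.
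\end{corollary}

\section{Additive Agents with Given Entitlements}\label{sec:add}
An additive agent benefits from accumulating many goods of small value. The quantity $\gamma(e)$ measures this effect.

\begin{theorem}\label{thm:addup}
For every $e$, $\add(e)\le2\gamma(e)$.
\end{theorem}
\begin{proof}
If $\gamma(e)=1$ there is nothing to prove. Otherwise take $\gamma(e)<\gamma<1$ and a pair $p\le q$ violating \eqref{eq:adm}. Put $x=\gamma e_q$. For each $j<p$, create a heavy good of size $e_j$. For each $j\ge p$, create $\lceil e_j/x\rceil$ equal goods of total size $e_j$. There are $n+k$ goods, where $k\le D_p(x)\le n$.

Call the $n$ largest goods \emph{top} goods; they include the heavy ones. Choosing one good from each of the $k$ smallest entitlements shows that the $k$ other goods have total size at most $S(k)<\gamma e[p,q]$. Agents $1,\dots,q$ value goods by size, so $\WMMS_i\ge e_i$ for them. The other agents count top goods, so their shares are positive.

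Consider an $\alpha$-$\WMMS$ allocation with $\alpha>0$. Let $H$ be the set of agents among $1,\dots,q$ who have no heavy good. Then $|H|\ge q-p+1$, so $e(H)\ge e[p,q]$. Every agent outside $H$ holds a top good. Hence $H$ holds at most $|H|$ top goods, each of size at most $x$. It follows that
\[
\alpha\,e(H)<|H|\gamma e_q+\gamma e[p,q]\le2\gamma\,e(H).
\]
Now let $\gamma$ decrease to $\gamma(e)$.
\end{proof}

In the rest of this section we prove the matching guarantee.

\begin{theorem}\label{thm:addlow}
If $\gamma$ is admissible for $e$, then every additive instance with entitlements $e$ has a $(\gamma/84)$-$\WMMS$ allocation. Hence $\add(e)\ge\gamma(e)/84$.
\end{theorem}

\subsection{Positions and the Tail}
We use the ordering reduction of Bouveret and Lema\^itre~\cite{BL}. Let $u_{i,1}\ge u_{i,2}\ge\cdots$ be the values of agent $i$ for single goods, padded with zeros. We allocate \emph{positions}, where position $t$ is worth $u_{i,t}$ to agent $i$. This does not change the shares. To recover an allocation of goods, let the owners of positions $1,2,\dots,m$ pick their favorite remaining goods in this order. The pick at position $t$ is worth at least $u_{i,t}$ to its owner $i$.

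The positions after $n$ form the \emph{tail}, and we put $T_i=\sum_{t>n}u_{i,t}$. Our first lemma is a form of the familiar rounding that loses one good per agent~\cite{BD}.

\begin{lemma}\label{lem:share}
Let $f_i\ge0$ and $\sum_if_i\le1$. The tail can be divided so that, for every agent $i$ and every sequence $y_{n+1}\ge\dots\ge y_m\ge0$, the sum of $y_t$ over her tail positions is at least $f_i\sum_{t>n}y_t-y_{n+1}$.
\end{lemma}
\begin{proof}
For each positive integer $k\le f_i(m-n)$, give agent $i$ a request with deadline $\lceil k/f_i\rceil$. For $t\le m-n$, there are $\sum_i\lfloor f_it\rfloor\le t$ requests with deadline at most $t$. Serving the requests in order of deadline thus gives agent $i$ at least $\lfloor f_it\rfloor\ge f_it-1$ of the first $t$ tail positions. Summation by parts proves the claim.
\end{proof}

For a target ratio $\alpha$, call agent $i$ \emph{satisfied} if she has value at least $\alpha e_i$, and call $2\alpha e_i/T_i$ her \emph{demand}. Suppose every unsatisfied agent has $u_{i,n+1}<\alpha e_i$, and their demands sum to at most $1$. Then Lemma~\ref{lem:share} satisfies them all. The next lemma shows that an agent with few valuable goods has a valuable tail.

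\begin{lemma}\label{lem:tail}
If $1\le p\le n$, $x>0$ and $u_{i,p}\le x$, then
\[
T_i\ge\min\bigl\{S(D_p(4x)),\ (n-p+1)x\bigr\}.
\]
\end{lemma}
\begin{proof}
The first $p-1$ positions meet at most $p-1$ witness bundles, so the positions from $p$ onwards are worth at least $e[p,n]$. If $e[p,n]\ge2(n-p+1)x$, this gives $T_i\ge(n-p+1)x$.

Assume now that $e[p,n]<2(n-p+1)x$, and write $a^+=\max\{a,0\}$. Put $d=D_p(4x)$ and $\Delta=\sum_{j\ge p}(e_j/(2x)-1)^+$. We may assume $d>0$. Termwise comparison gives $d\le\Delta$, and our assumption gives
\[
\Delta<\sum_{j\ge p}\Bigl(1-\frac{e_j}{2x}\Bigr)^+\le|\{j:e_j<2x\}|.
\]
So the $\lceil d\rceil$th smallest entitlement $y$ exists, and $y<2x$.

Cap the value of every position at $y$. Each witness bundle $B_j$ retains value at least $\min\{e_j,y\}=y-(y-e_j)^+$. If $B_j$ avoids the first $p-1$ positions, it also retains at least $ye_j/(2x)$. In that case it retains at least
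\[
y-(y-e_j)^++y\bigl(e_j/(2x)-1\bigr)^+.
\]
This applies to all but at most $p-1$ bundles, and the last term is nonincreasing in $j$. The total capped value is therefore at least $ny-\sum_j(y-e_j)^++y\Delta$. The first $n$ positions account for at most $ny$ of it, so
\[
T_i\ge yd-\sum_j(y-e_j)^+=S(d).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:own}
Apply Lemma~\ref{lem:match} to a set $Q$ of agents and the positions whose indices lie in $Q$, with thresholds $\alpha e_i$. For $i\in R$, put $M_i=W_{p_i}(e_i/3)$. Then:
\begin{enumerate}
\item[(a)] $u_{i,p_i}<\alpha e_i$ and $M_i\ge r_ie_i$ for every $i\in R$;
\item[(b)] $\sum_{i\in R:\,e_i\le E}e_i^2/M_i\le3E/2$ for every $E>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exactly $|Q\cap\{1,\dots,i\}|-r_i$ agents of smaller index than $i$ were served. So agent $i$ dislikes at least $r_i$ positions in $Q\cap\{1,\dots,i\}$. The first of them is at most $i-r_i+1=p_i$. The $r_i$ entitlements $e_{p_i},\dots,e_i$ all count towards $M_i$. This proves (a).

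For $c=0,1,\dots$, let $E_c=3^{-c}E$ and $C=\{j\in R:E_c/3<e_j\le E_c\}$. If $i\in C$, then at most $r_i$ members of $C$ have index at most $i$, and the later members count towards $M_i$ in full. Hence
\[
M_i\ge\sum_{j\in C}\min\{e_i,e_j\}\ge e_i\,e(C)/E_c.
\]
So $C$ contributes at most $E_c$ to the sum in (b), and $\sum_cE_c=3E/2$.
\end{proof}

\subsection{The Allocation}
Fix an admissible $\gamma$ and let $\alpha=\gamma/84$. Lemma~\ref{lem:tail} with $x=7\alpha e_q=\gamma e_q/12$ gives, for all $i,p,q$,
\begin{equation}\label{eq:tail}
u_{i,p}\le7\alpha e_q\quad\Longrightarrow\quad T_i\ge\min\bigl\{S(D_p(\gamma e_q/3)),\ 7\alpha(n-p+1)e_q\bigr\}.
\end{equation}
Put $w_q=W_q(\gamma e_q)$ and $d_q=D_q(\gamma e_q)=w_q/(\gamma e_q)$. Note that $w_q\ge e_q$, that $d_q\ge1/\gamma$, and that $D_p(\gamma e_q/3)\ge3d_q$ for $p\le q$.

Agent $q$ has \emph{type I} if $e[1,q]>w_q$, and \emph{type II} otherwise. Algorithm~\ref{alg:add} serves each type from its own positions and then divides the tail.

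\begin{algorithm}[ht]
\caption{$(\gamma/84)$-$\WMMS$ allocation for additive agents}\label{alg:add}
\begin{enumerate}
\item Apply Lemma~\ref{lem:own} to the set of type I agents.
\item Give position $j$ to each type II agent $j$ with $u_{j,j}\ge\alpha e_j$. Let $J$ be the set of the other type II agents.
\item If $J\ne\emptyset$, put $P_j=e(J\cap\{1,\dots,j\})$ and choose $t\in J$ maximizing $P_t^2e_t$. Let $J'=J\cap\{1,\dots,t\}$. Give each $j\in J'$ any $\lfloor e_j/(3e_t)\rfloor$ of the positions with indices in $J'$.
\item Divide the tail by Lemma~\ref{lem:share}, with each unsatisfied agent's demand as her $f_i$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:typeI}
If $q$ has type I, then $S(d)\ge\gamma^2e_qd/3$ for all $d\ge3d_q$.
\end{lemma}
\begin{proof}
By \eqref{eq:convex}, it suffices to show $S(3d_q)\ge\gamma^2e_qd_q$. Let $p\le q$ be the largest index with $e[p,q]>w_q$. Then $p<q$ and $e[p+1,q]\le w_q$, so $W_p(\gamma e_q)\le e_p+2w_q$.

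If $e_p\le w_q$, then $D_p(\gamma e_q)\le3d_q$. Now \eqref{eq:adm} gives $S(3d_q)\ge\gamma e[p,q]>\gamma w_q=\gamma^2e_qd_q$.

If $e_p>w_q$, then $W_p(\gamma e_p)\le3e_p$, so $D_p(\gamma e_p)\le3/\gamma$. Applying \eqref{eq:adm} to the pair $(p,p)$ gives $S(3/\gamma)\ge\gamma e_p\ge\gamma e_q$. Since $\gamma d_q\ge1$, inequality \eqref{eq:convex} gives $S(3d_q)\ge\gamma d_q\cdot\gamma e_q$.
\end{proof}

\begin{lemma}\label{lem:demI}
The unsatisfied type I agents have total demand at most $2/7+5/84$.
\end{lemma}
\begin{proof}
Let $R$ be the set left by step 1, and assume it is nonempty. For $i\in R$, put $\delta_i=D_{p_i}(\gamma e_i/3)$. Then $\delta_i\ge3d_i$ and $\delta_i\ge3M_i/(\gamma e_i)$. By Lemma~\ref{lem:own}(a) and \eqref{eq:tail}, the demand of $i$ is at most
\[
\frac{2\alpha e_i}{S(\delta_i)}+\frac{2}{7|R|}.
\]
The second terms sum to $2/7$. To bound the first terms, choose $k\in R$ minimizing $\delta_k$.

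For $i<k$, Lemma~\ref{lem:typeI} applied to $i$ gives
\[
S(\delta_i)\ge\gamma^2e_i\delta_k/3\ge\gamma e_iM_k/e_k\ge\gamma e_ir_k.
\]
There are fewer than $r_k$ such agents, so they contribute at most $2\alpha/\gamma$.

For $i\ge k$, we have $\delta_i\ge\delta_k\ge3d_k$. Lemma~\ref{lem:typeI} applied to $k$ gives $S(\delta_i)\ge\gamma^2e_k\delta_i/3\ge\gamma e_kM_i/e_i$. By Lemma~\ref{lem:own}(b) with $E=e_k$, these agents contribute at most $3\alpha/\gamma$. Finally, $5\alpha/\gamma=5/84$.
\end{proof}

\begin{lemma}\label{lem:demII}
Step 3 is feasible, and afterwards the unsatisfied type II agents have total demand at most $4/7+2/84$.
\end{lemma}
\begin{proof}
Assume $J\ne\emptyset$ and write $P=P_t$. For $j\in J'$, the choice of $t$ gives
\[
P_j^3-(P_j-e_j)^3\le3P_j^2e_j\le3P^2e_t.
\]
Summing over $J'$ yields $P^3\le3|J'|P^2e_t$. Thus $|J'|\ge P/(3e_t)$, and there are enough positions for step 3.

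Let $j\in J$ with $j\ge t$. As $j$ has type II,
\[
2w_j\ge e[1,j-1]+w_j=W_1(\gamma e_j)\ge W_1(\gamma e_t).
\]
So $3d_j\ge(e_t/e_j)D_1(\gamma e_t)$. By \eqref{eq:convex}, and \eqref{eq:adm} for the pair $(1,t)$,
\begin{equation}\label{eq:grow}
S(3d_j)\ge\frac{e_t}{e_j}\,\gamma\,e[1,t]\ge\frac{e_t}{e_j}\,\gamma P.
\end{equation}

\emph{Agents in $J'$.} We claim that every unsatisfied $j\in J'$ has $u_{j,t}<6\alpha e_t$. If $e_j<3e_t$, this follows from $u_{j,t}\le u_{j,j}<\alpha e_j$. Otherwise she holds at least $e_j/(6e_t)$ positions, each worth at least $u_{j,t}$, and the claim follows because she is unsatisfied.

Since $t$ has type II, $(n-t+1)e_t\ge w_t\ge e[1,t]\ge P$. Use \eqref{eq:tail} with $p=q=t$, and \eqref{eq:grow} for the index $t$. This gives $T_j\ge\min\{\gamma P,7\alpha P\}=7\alpha P$. As $e(J')=P$, these agents have total demand at most $2/7$.

\emph{Agents in $J\setminus J'$.} For such an agent $j$, the choice of $t$ gives $e_t/e_j\ge P_j^2/P^2$. By \eqref{eq:tail} with $p=q=j$ and by \eqref{eq:grow}, her demand is at most
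\[
\frac{2\alpha}{\gamma}\cdot\frac{Pe_j}{P_j^2}+\frac{2}{7(n-j+1)}.
\]
Since $e_j/P_j^2\le1/(P_j-e_j)-1/P_j$, the first terms sum to at most $2\alpha/\gamma=2/84$.

Let $\ell$ be the largest index in $J$. Then $\ell e_\ell\le e[1,\ell]\le w_\ell\le(n-\ell+1)e_\ell$. Hence $|J|\le\ell\le n-j+1$ for every $j\in J$, and the second terms sum to at most $2/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:addlow}]
Steps 1--3 use disjoint sets of positions among the first $n$. Every agent $i$ who is still unsatisfied dislikes one of these positions, so $u_{i,n+1}<\alpha e_i$. By Lemmas~\ref{lem:demI} and~\ref{lem:demII}, the total demand is at most $6/7+7/84<1$. Step 4 therefore satisfies all remaining agents.
\end{proof}

\section{The Sharp Bound for a Bounded Entitlement Ratio}\label{sec:rho}
Let $\alpha(n,\rho)$ be the infimum of $\add(e)$ over all vectors of $n$ entitlements with $e_1/e_n\le\rho$. Define
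\[
\varphi=\varphi(n,\rho)=\min_{0<K\le n}\Bigl(\frac1K+\frac K\rho\Bigr)=
\begin{cases}1/n+n/\rho&\text{if }n\le\sqrt\rho,\\ 2/\sqrt\rho&\text{if }n\ge\sqrt\rho.\end{cases}
\]

\begin{theorem}\label{thm:rho}
For all $n\ge2$ and $\rho\ge2$, we have $\alpha(n,\rho)\le\varphi(n,\rho)$. For every $\varepsilon\in(0,1/2)$ there is $\rho_0$ such that $\alpha(n,\rho)\ge(1-2\varepsilon)\varphi(n,\rho)$ for all $\rho\ge\rho_0$ and all $n\ge2$.
\end{theorem}
\begin{proof}
For the upper bound, take $e=(\rho,1,\dots,1)$ and $K=\min\{n,\lceil\sqrt\rho\rceil\}$. Agent 1 values $K$ goods at $\rho/K\ge1$ each and $n-1$ further goods at $1$ each, so $\WMMS_1\ge\rho$. The other agents count how many of her $n$ best goods they receive, and each of them needs one. Agent 1 then receives at most $\rho/K+K-1\le\varphi\rho$.

For the lower bound, if $n\le\varepsilon\sqrt\rho$ then $1/n\ge\varphi/(1+\varepsilon^2)$, and Theorem~\ref{thm:knife} suffices. Otherwise $2/\sqrt\rho\le\varphi\le2/(\varepsilon\sqrt\rho)$. Below, ``large $\rho$'' means large in terms of $\varepsilon$ alone. Scale so that $e_n=1$, and put
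\[
\alpha=(1-2\varepsilon)\varphi,\qquad\tau=\rho^{3/4},\qquad\eta=\alpha\rho/\tau.
\]
For large $\rho$ we have $2\eta\le\varepsilon$ and $\alpha\rho\ge1$. Let $1,\dots,b$ be the agents with entitlement at least $\tau$. Apply Lemma~\ref{lem:own} separately to $\{1,\dots,b\}$ and $\{b+1,\dots,n\}$, leaving unserved sets $R$ and $R'$.

\emph{Agents in $R'$.} For $i\in R'$, use Lemma~\ref{lem:tail} with $p=p_i$ and $x=4\alpha e_i/\varepsilon$. For large $\rho$ we have $4x\le e_i/3$. As $S(d)\ge d$, we get $T_i\ge\min\{M_i/(4x),\,|R'|x\}$. By Lemma~\ref{lem:own}(b), the total demand of $R'$ is at most
\[
\sum_{i\in R'}\Bigl(\frac{32\alpha^2e_i^2}{\varepsilon M_i}+\frac{\varepsilon}{2|R'|}\Bigr)\le\frac{48\alpha^2\tau}{\varepsilon}+\frac\varepsilon2,
\]
which is at most $\varepsilon$ for large $\rho$. We may therefore apply Lemma~\ref{lem:share} with $f_i$ equal to the demand for $i\in R'$, and $f_i=(1-\varepsilon)e_i/e(R)$ for $i\in R$. This satisfies $R'$. We also give each agent of $R$ one of the $|R|$ free positions among $1,\dots,b$.

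\emph{Agents in $R$.} Fix $i\in R$. Put $p=p_i$, $s=b-p+1$, $L=e[p,b]$ and $x=\max\{1,u_{i,b}\}\le\alpha\rho$. Then $L\ge s\tau$ and $L\ge e_i$. Moreover $L\ge\sum_{j\in R}\min\{e_i,e_j\}\ge e_i\,e(R)/\rho$, so
\begin{equation}\label{eq:fL}
f_iL\ge(1-\varepsilon)e_i^2/\rho.
\end{equation}
Among her witness bundles $B_1,\dots,B_b$, choose $s$ that avoid the first $p-1$ positions. Together they are worth at least $L$. Positions $p,\dots,b$ are together worth at most $s\alpha e_i\le\eta L$. So the chosen bundles contain value at least $(1-\eta)L$ in positions after $b$, and each such position is worth at most $x$.

Suppose first that $x\le(1-\varepsilon)e_i/n$. Then $T_i\ge(1-\eta)L-nx\ge\varepsilon L/2$. Her position among the first $b$ compensates for the loss in Lemma~\ref{lem:share}. By \eqref{eq:fL}, she receives at least
\[
f_iT_i\ge\tfrac12\varepsilon(1-\varepsilon)\rho^{-1/4}e_i,
\]
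which is at least $\alpha e_i$ for large $\rho$.

Otherwise $K=(1-\varepsilon)e_i/x$ is less than $n$. Cap her value for each position at $1$. The chosen bundles retain at least $(1-\eta)L/x$, and each of the other $n-s$ witness bundles retains at least $1$. The first $n$ positions account for at most $n$. Since $s\le\eta L/x$, the capped tail is worth at least $(1-2\eta)L/x\ge(1-\varepsilon)L/x$. Apply Lemma~\ref{lem:share} to the capped values, and add her position among the first $b$, which is worth at least $x-1$. By \eqref{eq:fL}, she receives at least
\[
x+(1-\varepsilon)\frac{f_iL}{x}-2\ \ge\ (1-\varepsilon)e_i\Bigl(\frac1K+\frac K\rho\Bigr)-2\ \ge\ (1-\varepsilon)\varphi e_i-2.
\]
Since $\varphi e_i\ge2\rho^{1/4}$, this is at least $\alpha e_i$ for large $\rho$.
\end{proof}

\section{Discussion}
The optimal worst-case guarantee is exactly $1/n$ for every class from additive to subadditive valuations. For given entitlements, its order is $\gamma(e)$ for additive agents and $\theta(e)$ for submodular and XOS agents. The guarantees in Sections~\ref{sec:theta}--\ref{sec:rho} are existence statements, and we make no claim about their running time.

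Two gaps remain, and both contain open problems about equal entitlements. First, we have not determined $\add(e)$ exactly, and the constant $84$ is not optimized. An exact formula would give the optimal $\MMS$ approximation for additive agents. Second, our bounds for subadditive agents with given entitlements differ by a factor $O(\log^*n)$. By Theorem~\ref{thm:thetalow}, and because $\theta(e)=1$ for equal entitlements, this factor can be replaced by a constant if and only if subadditive agents always admit a constant-factor $\MMS$ allocation.

\begin{thebibliography}{99}
\bibitem{BEF} M.~Babaioff, T.~Ezra and U.~Feige. Fair-share allocations for agents with arbitrary entitlements. arXiv:2103.04304, 2021.
\bibitem{BD} I.~Bez\'akov\'a and V.~Dani. Allocating indivisible goods. \emph{SIGecom Exchanges} 5(3), 2005.
\bibitem{BL} S.~Bouveret and M.~Lema\^itre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems} 30, 2016.
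\bibitem{Bu} E.~Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy} 119, 2011.
\bibitem{CLLZ} Z.~Chen, B.~Li, Z.~Luo and J.~Zhang. On the fair allocation to asymmetric agents with binary XOS valuations. arXiv:2601.09299, 2026.
\bibitem{DS} L.~Dubins and E.~Spanier. How to cut a cake fairly. \emph{American Mathematical Monthly} 68, 1961.
\bibitem{EG} T.~Ezra and T.~Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085, 2026.
\bibitem{Fa} A.~Farhadi, M.~Ghodsi, M.~Hajiaghayi, S.~Lahaie, D.~Pennock, M.~Seddighin, S.~Seddighin and H.~Yami. Fair allocation of indivisible goods to asymmetric agents. \emph{Journal of Artificial Intelligence Research} 64, 2019. arXiv:1703.01649.
\bibitem{HZ} X.~Huang and S.~Zhou. An FPTAS for 7/9-approximation to maximin share allocations. Preprint, 2025.
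\bibitem{LS} B.~Li and A.~Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.
\bibitem{PW} A.~Procaccia and J.~Wang. Fair enough: guaranteeing approximate maximin shares. \emph{EC}, 2014.
\bibitem{SS} M.~Seddighin and S.~Seddighin. Improved weighted maximin share guarantees for indivisible chores. arXiv:2510.10698, 2025.
\bibitem{St} H.~Steinhaus. The problem of fair division. \emph{Econometrica} 16, 1948.
\end{thebibliography}
\end{document}
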